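# Unified Quantum SO(3) and SU(2) Invariants of Rational Homology 3-Spheres Are Determined by Finitely Many Taylor Series

Claude

*Autonomous unpublished manuscript*

## Abstract

A. Beliakova, I. Bühler and T. Le unified the quantum (WRT) $SO(3)$ invariants of a rational homology 3-sphere $M$ containing an odd colored link. Bühler did the same for $SU(2)$ when $b=|H_1(M)|$ is odd. Their rings are in general infinite products of integral domains.

We construct one unified invariant for both groups, all $b$ and all colors, and prove that it lies in a *finite* product of integral domains. Given the linking pairing, it is determined by its Taylor series at the roots of unity of order dividing an explicit number $N_*$. This number divides the cube of the exponent of $H_1(M)$. Its odd part divides $b/\operatorname{rad}(b)$, and this bound is optimal for every odd $b$.

## Introduction

In 1991, N. Reshetikhin and V. Turaev [RT] constructed the quantum $SU(2)$ invariants of 3-manifolds predicted by E. Witten, and R. Kirby and P. Melvin [KM] introduced their $SO(3)$ version. K. Habiro [Ha] later showed that for an integral homology 3-sphere all these numbers are values of one element of a cyclotomic completion of $\mathbb Z[q]$. This ring is an integral domain, and each of its elements is determined by a single Taylor series. Habiro and T. Le [HL] extended the result to all simple Lie algebras.

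Let $M$ be a rational homology 3-sphere with $|H_1(M)|=b$. Roots of unity of order coprime to $b$ were treated in [Le, BL], and the case $H_1(M)=(\mathbb Z/2)^n$ in [BBlL]. A. Beliakova, I. Bühler and Le [BBL] unified all $SO(3)$ invariants, and Bühler [Bu] added the $SU(2)$ invariants for odd $b$. Both works allow links with odd colors. Recently, D. Solovyev [So] defined an invariant of all closed 3-manifolds with colored links which recovers the quantum invariants and takes values in a ring of a different kind.

In the rings of [BBL, Bu] the number $b$ is inverted. As a result they split into infinitely many factors, one for each (odd) divisor of a power of $b$, and each factor requires a Taylor series of its own.

In this paper, we show that almost all of these factors are tied together. For a prime $p\mid b$, the Taylor series at all roots of unity whose order is sufficiently divisible by $p$ are expansions of analytic functions on $p$-adic annuli. Hence the unified invariant lies in a finite product of integral domains, and finitely many Taylor series determine all quantum invariants (Theorem 9). Their number does not grow with the rank of $H_1(M)$. For instance, if $H_1(M)=(\mathbb Z/p)^n$ with $p$ odd, the series at the orders $1,p,p^2$ suffice for every $n$. We need no assumption on the parity of $b$ or of the colors.

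In the range covered by [Bu], our bound is the best possible in terms of $b$. We do not claim that the power of $2$ in it is optimal, and we do not know the best bound for a fixed non-cyclic group.

We use Habiro's cyclotomic expansion in the form of [BCL], the Laplace transform of [BBlL], and diagonalization by lens spaces with colored knots [Oh, Le, BBL]. Cyclotomic completions are described by $p$-adic gluing, as in [GSWZ]. For $p\nmid b$, the $p$-adic convergence of the series at $q=1$ was conjectured by R. Lawrence and proved by L. Rozansky [Ro1]. The main new ingredients are an estimate for the Laplace transform at primes dividing $b$ and a stronger divisibility of Habiro's coefficients at every root of unity (Theorem 4). At $q=1$ the latter corresponds to a degree bound of Rozansky [Ro2], and our expansion of the state sum is in the spirit of [Ro3].

### Plan of the paper

Sections 1 and 2 concern the colored Jones polynomial and the quantum invariants. The rings are introduced in Section 3. In Section 4, we state the main theorem and deduce it from results on the Laplace transform and on lens spaces, which are proved in Sections 5 and 6. The Appendix contains the proof of Theorem 4.

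## 1 Colored Jones polynomial

In this section, we recall the cyclotomic expansion and strengthen the divisibility of its coefficients.

We put $t=q^{1/4}$, $e_n=\exp(2\pi i/n)$ and
$$\{n\}=t^{2n}-t^{-2n},\qquad \langle n\rangle=t^{2n}+t^{-2n},\qquad [n]=\frac{\{n\}}{\{1\}},\qquad (x;q)_n=\prod_{i=0}^{n-1}(1-xq^i).$$
The $n$th cyclotomic polynomial is $\Phi_n$. The colored Jones polynomial of the unknot is $[n]$, and a positive twist multiplies it by $t^{n^2-1}$.

For a root of unity $\zeta$, we write $\xi=\zeta^4$ and $r=\operatorname{ord}\xi$. Expansions at $\zeta$ are obtained by substituting $t=\zeta e^h$, and $\operatorname{val}_\zeta$ is the order of vanishing at $h=0$.

For $k\ge0$ and $\varepsilon\in\{0,1\}$, let
$$P_k^\varepsilon(x)=(x+x^{-1})^\varepsilon\prod_{i=-k}^k(t^{2i}x-t^{-2i}x^{-1}),\qquad D_k^\varepsilon=\langle k+1\rangle^\varepsilon\frac{\{2k+1\}!}{\{k\}!},\qquad f_k^\varepsilon(n)=\frac{P^\varepsilon_k(t^{2n})}{D_k^\varepsilon}.$$
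The function $f_k^\varepsilon$ is odd, vanishes for $|n|\le k$, and satisfies $f_k^\varepsilon(k+1)=\{k\}!$.

**Lemma 1.** *Let $\delta=\lfloor(2k+1)/r\rfloor$.*

(a) *$P_k^\varepsilon$ lies in the ideal $(\Phi_r(q),x^{2r}-1)^\delta$ of $\mathbb Z[t^{\pm1},x^{\pm1}]$.*

(b) *$\operatorname{val}_\zeta D_k^0=\lceil\delta/2\rceil$.*

(c) *For some $\delta'\in\{\delta,\delta+1\}$ we have $\operatorname{val}_\zeta D_k^\varepsilon=\lceil\delta'/2\rceil$ and $P_k^\varepsilon\in(h,x^{2r}-1)^{\delta'}$ in $\mathbb C[[h]][x^{\pm1}]$.*

*Proof.* Modulo $\Phi_r(q)$, any $r$ consecutive factors $t^{2i}x-t^{-2i}x^{-1}$ multiply to a unit times $x^{2r}-1$. This gives (a). The interval $[k+1,2k+1]$ contains $\delta-\lfloor k/r\rfloor=\lceil\delta/2\rceil$ multiples of $r$, which gives (b).

In (c) we take $\delta'=\delta$, unless $\varepsilon=1$ and $\xi^{k+1}=-1$. In that case $\delta+1=(2k+2)/r$ is odd and $\{k+1\}$ is a unit. Moreover, $\{k+1\}P_k^1$ is the difference of two products of $2k+2$ consecutive factors. So $\delta'=\delta+1$ works. ∎

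In particular, $f_k^\varepsilon(n)$ has no pole at $\zeta$, and $D^0_k$ divides $D^0_{k+1}$.

Let $K\sqcup L\subset S^3$ be a framed link, where $K$ has $g$ components and zero linking matrix, and $L$ has arbitrary fixed colors. Let $\varepsilon_i$ be the parity of the linking number of $K_i$ with the even colored part of $L$.

**Theorem 2** ([BCL, Theorem 1.1]). *There are $c(\mathbf k)\in\frac{D^0_{\max k_i}}{\{1\}}\,\mathbb Z[t^{\pm1}]$ such that*
$$J_{K\sqcup L}(\mathbf n)=\sum_{\mathbf k\ge0}c(\mathbf k)\prod_{i=1}^gf_{k_i}^{\varepsilon_i}(n_i).\tag{1}$$

The $c(\mathbf k)$ are unique by triangularity.

**Lemma 3.** *For every $i$, $D_{k_i}^{\varepsilon_i}$ divides $\{1\}c(\mathbf k)$ in $\mathbb Z[t^{\pm1}]$.*

*Proof.* Only the case $\varepsilon_i=1$ needs an argument. Add to $L$ a meridian of $K_i$ with color $2$. This multiplies (1) by $\langle n_i\rangle$ and changes $\varepsilon_i$ to $0$. Call the new coefficients $c'$.

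Fix all indices except $k=k_i$, and put $a_k=\{1\}c/D_k^1$ and $a'_k=\{1\}c'/D_k^0$. From $(x+x^{-1})P_k^1=P^0_{k+1}+\langle k+1\rangle^2P_k^0$ we get
$$a_k=a'_{k+1}-\langle k+2\rangle^2a_{k+1}.$$
By Theorem 2, both $a'_{k+1}$ and $\langle k+2\rangle a_{k+1}$ lie in $\mathbb Z[t^{\pm1}]$. ∎

From now on we omit the superscript $\varepsilon$. Put
$$\|\mathbf k\|=\max\Big(k_1,\dots,k_g,\ \tfrac13\sum_ik_i\Big).$$

**Theorem 4.** *For every root of unity $\zeta$, we have $\operatorname{val}_\zeta c(\mathbf k)\ge\|\mathbf k\|/r-g$.*

The proof is in the Appendix.

## 2 Quantum (WRT) invariant

In this section, we choose surgery presentations, collect facts on Gauss sums and renormalize the quantum invariant. Throughout, $M$ is a rational homology 3-sphere, $b=|H_1(M)|$, and $L\subset M$ is a colored framed link.

### 2.1 Surgery

We call $M$ *diagonal* if its linking pairing is an orthogonal sum of pairings on cyclic groups of prime power order. By the classification of linking pairings [Wa, KK], $M$ is diagonal if $b$ is odd. In general, if $2^l$ is the 2-part of the exponent of $H_1(M)$, then
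$$\widetilde M=M\#L(2,1)\#L(4,1)\#\cdots\#L(2^l,1)\tag{2}$$
is diagonal, because each homogeneous 2-primary block of its pairing is of odd type.

**Lemma 5.** *A diagonal $M$ is obtained by surgery on a link $K\subset S^3$ with zero linking numbers and coefficients $b_i/a_i$, where each $b_i$ is $1$ or a prime power.*

*Proof.* Represent the orthogonal generators, of orders $b_i$, by disjoint knots $C_i\subset M$. Their mutual linking numbers are integers, and crossing changes make them zero. The self-linking of $C_i$ has exact denominator $b_i$. Hence the $i$th boundary torus of the exterior $X$ carries a simple curve $\ell_i$ which is null-homologous in $X$ and meets the meridian $b_i$ times.

The group $H_1(X)$ is generated by boundary classes. So filling $X$ along curves dual to the $\ell_i$ gives an integral homology sphere. In it, the cores have zero linking numbers and longitudes $\ell_i$. Present this sphere by $\pm1$ surgery on a link with zero linking numbers. Finally, slide the cores over this link until their linking numbers with it vanish. ∎

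Replace each rational surgery by integral surgery on $K_i$ with a Hopf chain attached. The linking matrix becomes $\bigoplus B_i$ with $|\det B_i|=b_i$. Each $B_i$ is a *chain matrix*: it is symmetric, tridiagonal and nonsingular, with entries $1$ next to the diagonal. Its first index corresponds to $K_i$, and its cokernel is cyclic.

### 2.2 Gauss sums

An integer is *admissible* if it is not congruent to $2$ modulo $4$. A root of unity is admissible if its order is. We write $\zeta=\prod_p\zeta_p$ for the primary decomposition, and say that a root of order $p^j$ has *level* $j$.

Let $\operatorname{Av}$ denote the mean of a periodic function on a lattice. For a nonsingular symmetric integer matrix $B$ of size $\varrho$, put
$$G_B(\zeta;m)=\operatorname*{Av}_{n\in\mathbb Z^\varrho}\zeta^{\,n\cdot Bn+2m\cdot n},\qquad G_B(\zeta)=G_B(\zeta;0).$$
By the Chinese remainder theorem, $G_B(\zeta;m)=\prod_pG_B(\zeta_p;m)$.

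Let $p^l$ be the $p$-part of the exponent of $\operatorname{coker}B$. The level $j$ is *stable* for $B$ if $j\ge l$ for odd $p$, or $j\ge l+2$ for $p=2$.

**Lemma 6.** *Let $\eta$ have order $p^j$.*

(a) *If $m=Bw$ with $w\in\mathbb Z_p^\varrho$, then $G_B(\eta;m)=\eta^{-w\cdot Bw}G_B(\eta)$.*

(b) *$G_B(\eta;m)$ is zero or a unit of $\mathbb Z[1/p][\eta]$. For odd $p$, it is nonzero exactly when $m\in B\mathbb Z^\varrho+p^j\mathbb Z^\varrho$.*

(c) *If $j$ is stable, it is nonzero exactly when $m\in B\mathbb Z_p^\varrho$.*

*Proof.* For (a), complete the square.

Let $Y=\{y:2By\equiv0\bmod p^j\}$. The map $y\mapsto\eta^{y\cdot By+2m\cdot y}$ is a character of $Y$. Expanding $|G_B(\eta;m)|^2$ shows that it equals $1/[\mathbb Z^\varrho:Y]$ if this character is trivial, and $0$ otherwise.

If $p$ is odd or $j$ is stable, then $y\cdot By\equiv0\bmod p^j$ on $Y$, so the condition is $2m\cdot Y\equiv0$. This gives (b), since $B$ is symmetric. It also gives (c), since for stable $j$ we have $Y\otimes\mathbb Z_p=\frac{p^j}2B^{-1}\mathbb Z_p^\varrho$. ∎

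Let $G_B^*(\zeta)$ be the product of the nonzero factors $G_B(\zeta_p)$, and put $\gamma_B(\zeta;m)=G_B(\zeta;m)/G^*_B(\zeta)$. This function has period $2r$ in $m$ and is multiplicative over the $\zeta_p$. If the level of $\eta$ is stable, or if $\eta$ is admissible and $p\nmid\det B$, then
$$\gamma_B(\eta;m)=\begin{cases}\eta^{-m\cdot B^{-1}m}&\text{if }m\in B\mathbb Z_p^\varrho,\\0&\text{otherwise.}\end{cases}\tag{3}$$

### 2.3 Definition and renormalization

Let $\zeta$ be admissible with $\xi\ne1$. Let $K'$ be an integral surgery link for $M$, whose linking matrix $B$ has $\sigma_+$ positive and $\sigma_-$ negative eigenvalues. With $t=\zeta$, put
$$F_{K'\sqcup L}=\operatorname*{Av}_{\mathbf n}J_{K'\sqcup L}(\mathbf n)\prod_i[n_i],\qquad\tau_{M,L}(\zeta)=\frac{F_{K'\sqcup L}}{F_+^{\sigma_+}F_-^{\sigma_-}}.$$
Here $F_\pm=\mp2\zeta^{\mp3}G_{\pm1}(\zeta)/\{1\}\ne0$ is the value of $F$ on the $\pm1$ framed unknot.

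The number $\tau_{M,L}(\zeta)$ is an invariant of $(M,L)$ and is multiplicative under connected sum [RT, KM, BCL]. If $4\mid\operatorname{ord}\zeta$, it is the $SU(2)$ invariant with $\xi^{1/4}=\zeta$. If $\operatorname{ord}\zeta$ is odd, the summand has period $r$. The mean may then be taken over odd colors, and we get the $SO(3)$ invariant at $\xi$.

Let $\kappa_M(\zeta)$ be the product of the nonzero ones among the numbers
$$G_B(\zeta_p)\,G_1(\zeta_p)^{-\sigma_+}G_{-1}(\zeta_p)^{-\sigma_-}.$$
These are the abelian invariants of [MOO] and depend only on the linking pairing. We set
$$\tau'_{M,L}(\zeta)=\tau_{M,L}(\zeta)/\kappa_M(\zeta).$$
This differs from the normalization in [Bu] by a nonzero factor determined by $\zeta$ and the linking pairing.

For a chain matrix $B$, put $\pi_B=(-1)^{\sigma_+}t^{3(\sigma_+-\sigma_-)-\operatorname{tr}B}$. For diagonal $M$, presented as in Section 2.1, we have at $t=\zeta$
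$$\tau_{M,L}(\zeta)=\sum_{\mathbf k}c(\mathbf k)\prod_{i=1}^g\frac{\pi_{B_i}\operatorname{Av}_n\zeta^{\,n\cdot B_in+2n_\varrho}f_{k_i}(n_1)}{G_1(\zeta)^{\sigma_+(B_i)}G_{-1}(\zeta)^{\sigma_-(B_i)}}.\tag{4}$$
The sum runs over the finitely many $\mathbf k$ with $c(\mathbf k)\ne0$ at $\zeta$. For these, $D_{k_i}(\zeta)\ne0$ by Lemma 3.

To see (4), insert (1) into the definition. Apart from framings, each chain contributes $f_k(n_1)[n_1n_2]\cdots[n_{\varrho-1}n_\varrho][n_\varrho]$. Expanding the brackets gives $2^\varrho$ terms. Since $f_k$ is odd, sign changes of the colors show that they all have the same mean. Division by the powers of $F_\pm$ gives (4).

## 3 Cyclotomic completions of polynomial rings

In this section, we describe a cyclotomic completion by $p$-adic conditions. We then impose further conditions at the inverted primes.

### 3.1 The ring $\mathcal H_N$

Let $N$ be a positive admissible integer. Following [Ha1], put
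$$\mathcal H_N=\varprojlim_\Phi\ \mathbb Z[1/N][t]/(\Phi),$$
where $\Phi$ runs over the products of polynomials $\Phi_n(t)$ with $n$ admissible.

A *family* is a Galois equivariant collection of series $f_\zeta\in\mathbb Q(\zeta)[[h]]$ indexed by the admissible $\zeta$. We put $\operatorname{ev}_\zeta f=f_\zeta(0)$. By the Chinese remainder theorem, the families form the ring $\varprojlim\mathbb Q[t]/(\Phi)$, which contains $\mathcal H_N$.

Fix a prime $p$, an embedding $\overline{\mathbb Q}\subset\mathbb C_p$ and the valuation $v$ with $v(p)=1$. We write $\zeta=\omega\eta$ with $\eta=\zeta_p$, and put
$$t=\omega u,\qquad T=u-1,\qquad\Lambda=\mathbb Z_p[\omega][[T]].$$
We give $\Lambda$ the topology of its maximal ideal $\mathfrak m$. The Taylor coefficients at $u=\eta$ are continuous on $\Lambda$. By Weierstrass preparation, a nonzero element of $\Lambda$ has finitely many zeros, each of finite order.

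A family $f$ is *$p$-integral* if for every $\omega$ there is $F\in\Lambda$ such that
$$f_{\omega\eta}(h)=F(\eta e^h)\tag{5}$$
for all admissible $\eta$ of $p$-power order. Here $F$ is regarded as a function of $u$.

**Lemma 7.** *A family lies in $\mathcal H_N$ if and only if it is $p$-integral for all $p\nmid N$.*

*Proof.* For $f\in\mathcal H_N$, polynomials representing $f$ modulo larger and larger $\Phi$ converge in $\Lambda$. Their limit satisfies (5).

Conversely, fix $\Phi$ and $p\nmid N$. Let $W$ be obtained from $\mathbb Z_p$ by adjoining the parts $\omega$ of all roots of $\Phi$. Then
$$W[t]/(\Phi)=\prod_\omega W[[T]]/(\Phi(\omega u)).$$
The series $F$ define an element of this ring with the same jets as the class of $f$ in $\mathbb Q[t]/(\Phi)$. So the coefficients of that class have no $p$ in their denominators. ∎

Applying the lemma with any $p\nmid N$, we see that an element of $\mathcal H_N$ is determined by its values at the $\zeta$ with $\xi\ne1$.

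### 3.2 The ring $\mathcal H_N^\dagger$ and its splitting

For $\eta$ of level $j\ge1$, we have $v(\eta-1)=s_j:=1/(p^{j-1}(p-1))$. Let $\mathcal A_j$ be the ring of Laurent series $\sum_{i\in\mathbb Z}a_iT^i$ over $\mathbb Q_p(\omega)$ which converge on the annulus $0<v(T)\le s_j$. It is complete for the family of multiplicative valuations
$$w_s\Big(\sum a_iT^i\Big)=\min_i\,(v(a_i)+is),\qquad0<s\le s_j.$$
Taylor coefficients at points of the annulus are continuous. A nonzero element has a nonzero Taylor series at every such point [Rob, Chapter 6].

A family is *$p$-analytic of level $j$* if for every $\omega$ there is $F\in\mathcal A_j$ satisfying (5) for all $\eta$ of level at least $j$. We define
$$\mathcal H_N^\dagger=\{f\in\mathcal H_N:\ f\text{ is $p$-analytic of level }v_p(N)\text{ for every }p\mid N\}.$$

**Proposition 8.** *The ring $\mathcal H_N^\dagger$ is a product of integral domains indexed by the admissible divisors $c$ of $N$. The Taylor expansion at $e_c$ is injective on the factor with index $c$.*

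*Proof.* The characteristic functions of the sets $\{\zeta:\gcd(\operatorname{ord}\zeta,N)=c\}$ are idempotents of $\mathcal H_N^\dagger$ with sum $1$. Within one such set, we can pass from any $\zeta$ to $e_c$ by changing one primary part at a time. At each step, the two series are expansions of the same element of $\Lambda$ or of $\mathcal A_{v_p(N)}$. Hence one vanishes if and only if the other does. ∎

### 3.3 Two estimates

Let $F=Y/D$, where $Y\in\Lambda$ and $D$ is a monic polynomial in $T$ whose roots have valuation at least $s'$. Then
$$w_s(F)\ge\frac s{s'}\,w_{s'}(F)\qquad(0<s\le s').\tag{6}$$
Indeed, this holds for each monomial of $Y$, and $w_s(D)=s\deg D$.

Let $r_j$ be the order of $(\omega\eta)^4$ for $\eta$ of level $j$. Thus $r_j=r_0p^j$ for odd $p$, and $r_j=r_02^{\max(j-2,0)}$ for $p=2$. We have $w_{s_j}(u-1)=s_j$, and $w_{s_j}(\Phi_{p^i}(u))=\min(p^{i-j},1)$ for $i\ge1$. Summation gives, for $j\ge1$ (for $j\ge2$ if $p=2$),
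$$\sum_{i\ge0}\frac{w_{s_j}(\Phi_{p^i}(u))}{r_i}=\frac{j+\beta}{r_j},\qquad\beta=\begin{cases}\frac{p+1}{p-1}&\text{if }p\text{ is odd},\\1&\text{if }p=2.\end{cases}\tag{7}$$
In this range, $s_jr_j$ does not depend on $j$.

Below, $O(\log k)$ stands for $O(\log(k+2))$, with a constant independent of $k$ and $s$.

## 4 Unified invariant

In this section, we state the main theorem and prove it, assuming some technical results from Sections 5 and 6.

For each prime $p$, write the $p$-part of $H_1(M)$ as $\bigoplus_i\mathbb Z/p^{l_i}$ with $l_1\ge l_2\ge l_3\ge\dots\ge0$, where $l_i=l_i(p)$. Put
$$N=2^{3l_1(2)}\prod_{p\text{ odd}}p^{\,l_1+l_2+l_3},\qquad N_*=N\Big/\prod_{p\mid b,\ p\text{ odd}}p.$$
Then $N$ divides the cube of the exponent of $H_1(M)$. The odd part of $N_*$ divides $b/\operatorname{rad}(b)$, where $\operatorname{rad}(b)$ is the product of the primes dividing $b$.

**Theorem 9.** *Let $M$ be a rational homology 3-sphere and $L\subset M$ a framed link with arbitrary colors.*

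(a) *There is a unique $I_{M,L}\in\mathcal H_N^\dagger$ such that*
$$\operatorname{ev}_\zeta(I_{M,L})=\tau'_{M,L}(\zeta)$$
*for all admissible $\zeta$ with $\zeta^4\ne1$.*

(b) *Let $(M',L')$ be a second pair with an isomorphic linking pairing. If $I_{M,L}$ and $I_{M',L'}$ have the same Taylor series at $e_c$ for all admissible $c\mid N_*$, then they are equal. If this holds for all odd $c\mid N_*$, then they agree at all roots of odd order.*

(c) *Let $p$ be an odd prime with $l=v_p(b)\ge2$. The lens space $L(b,1)$ contains two odd colored links with different $SO(3)$ invariants whose unified invariants have the same Taylor series at every root of order not divisible by $p^{l-1}$.*

By (b) and (c), the odd part of $b/\operatorname{rad}(b)$ is the least number whose divisors suffice for all pairs with $|H_1|=b$. This holds for $SO(3)$ with any $b$, and for $SU(2)$ with odd $b$.

**Corollary 10.** *Let $\ell\nmid b$ be an odd prime. Given the linking pairing, all quantum $SO(3)$ and $SU(2)$ invariants of $(M,L)$ are determined by the values at the orders $c\,\ell^j$, where $j\ge1$ and $c$ is an admissible divisor of $N_*$. For the $SO(3)$ invariants, the odd $c$ suffice.*

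*Proof.* By $\ell$-integrality, the values at the orders $c\,\ell^j$ determine the Taylor series at $e_c$. ∎

The corresponding statements in [BBL, Bu] use all odd divisors $c$ of all powers of $b$. Corollary 10 does not depend on the normalization, so it applies to the invariants defined there as well.

### 4.1 Unified invariant of diagonal manifolds

The following result is proved in Section 5.

**Proposition 11.** *For every chain matrix $B$, every $k\ge0$ and both values of $\varepsilon$, there is a family $Q_{B,k}$ with the following properties.*

(a) *If $D_k(\zeta)\ne0$, then $\operatorname{ev}_\zeta Q_{B,k}=\pi_B\,G_B^*(\zeta)^{-1}\operatorname{Av}_n\zeta^{\,n\cdot Bn+2n_\varrho}f_k(n_1)$ at $t=\zeta$.*

(b) *It is $p$-integral for $p\nmid\det B$.*

(c) *Let $l=v_p(\det B)\ge1$ and let $j$ be stable. Then $Q_{B,k}$ is $p$-analytic of level $j$. For each $\omega$, the corresponding element of $\mathcal A_j$ satisfies*
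$$w_s(Q_{B,k})\ge-\frac s{s_j}\Big(\frac{lk}{r_j}+O(\log k)\Big)\qquad(0<s\le s_j).$$

By a *correction factor* we mean a Galois equivariant function of $\zeta_2$ with values in $\mathbb Z[1/2][\zeta_2]^\times$, which equals $1$ at levels $\ge l_1(2)+2$ and is identically $1$ if $b$ is odd. It defines a unit of $\mathcal H_N^\dagger$ which is $p$-integral for all odd $p$.

Let $M$ be diagonal. By (4), Lemma 6 and Proposition 11(a), there is a correction factor $\nu$ such that
$$I_{M,L}:=\nu\sum_{\mathbf k}c(\mathbf k)\prod_{i=1}^gQ_{B_i,k_i}\tag{8}$$
evaluates to $\tau'_{M,L}$. The terms lie in $\mathcal H_N$ by Proposition 11(b) and Lemma 7. The sum converges there by Theorem 4.

**Proposition 12.** *Let $p\mid b$. If $j$ is stable for all $B_i$ and $j+\beta>l_1+l_2+l_3$, then (8) is $p$-analytic of level $j$.*

*Proof.* Fix $\omega$. By Theorem 4, the factor $\Phi_{p^i}(u)$ occurs in $c(\mathbf k)\in\Lambda$ at least $\|\mathbf k\|/r_i-g$ times. We use this for the $O(\log\|\mathbf k\|)$ indices $i$ with $r_i\le\|\mathbf k\|$. Then (7) gives
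$$w_{s_j}(c(\mathbf k))\ge(j+\beta)\frac{\|\mathbf k\|}{r_j}-O(\log\|\mathbf k\|).$$
Since $k_i\le\|\mathbf k\|$ and $\sum k_i\le3\|\mathbf k\|$, we also have
$$\sum_iv_p(b_i)k_i\le l_3\sum_ik_i+(l_1+l_2-2l_3)\|\mathbf k\|\le(l_1+l_2+l_3)\|\mathbf k\|.$$
Together with (6) and Proposition 11, this yields for $0<s\le s_j$
$$w_s\Big(c(\mathbf k)\prod_iQ_{B_i,k_i}\Big)\ge\frac s{s_j}\Big((j+\beta-l_1-l_2-l_3)\frac{\|\mathbf k\|}{r_j}-O(\log\|\mathbf k\|)\Big).$$
So (8) converges in $\mathcal A_j$. At a root of level at least $j$, each Taylor coefficient of the partial sums is eventually constant. By continuity, the limit satisfies (5). ∎

The hypothesis holds for $j=v_p(N)$, including $p=2$. Hence $I_{M,L}\in\mathcal H_N^\dagger$. If $p$ is odd and $l_2>0$, it also holds for $j=v_p(N_*)$, because $\beta>1$. The remaining odd primes are covered by the next result, proved in Section 5.3.

**Proposition 13.** *Suppose $p$ is odd and the $p$-part of $H_1(M)$ is $\mathbb Z/p^l$ with $l\ge1$. There is a proper subset $R\subset\{0,\dots,p-1\}$, containing $0$ and depending only on the linking pairing, with the following property. For every $\omega$ there are $F_i\in\Lambda$, $i\in R$, such that*
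$$(\{1\}I_{M,L})_{\omega\eta}=\begin{cases}\sum_{i\in R}F_i(\eta e^h)\,e^{-ip^{l-2}h}&\text{if $\eta$ has level }l-1,\\F_0(\eta e^h)&\text{if $\eta$ has level}\ge l.\end{cases}$$

### 4.2 Definition of the unified invariant: general case

Let $C_d\subset L(2^k,1)$ be a meridian of the surgery unknot, with framing $0$ and color $d$. In Section 6 we prove the following.

**Lemma 14.** *For each $k\ge1$ there are a family $U_k$ and colors $d$, depending only on the level of $\zeta_2$, such that $\operatorname{ev}_\zeta U_k=\tau'_{L(2^k,1),C_d}(\zeta)$. The families $U_k$ and $U_k^{-1}$ are $p$-integral for all odd $p$. At levels $\ge k+2$ we have $d=1$, and $U_k^{-1}$ is given by one Laurent polynomial.*

Let $\widetilde M$ be as in (2). It has the same $N$ as $M$. Let $\widetilde L$ be the union of $L$ and the knots $C_d$. At each level of $\zeta_2$, we use the colors belonging to that level and put
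$$I_{M,L}:=\nu'\,I_{\widetilde M,\widetilde L}\prod_kU_k^{-1},\qquad\nu'=\frac{\kappa_{\widetilde M}}{\kappa_M\prod_k\kappa_{L(2^k,1)}}.$$
Here $\nu'$ is a correction factor. By multiplicativity of $\tau$, this family has the required values.

For odd $p$, the root $\omega$ fixes the colors, and we have multiplied by a unit of $\Lambda$. So $p$-integrality and Propositions 12 and 13 carry over from $\widetilde M$ to $M$. For $p=2$ and levels $\ge3l_1(2)$, we have multiplied by one Laurent polynomial. Thus $I_{M,L}\in\mathcal H_N^\dagger$. Uniqueness was noted after Lemma 7. This proves Theorem 9(a).

### 4.3 Proof of Theorem 9(b)

Put $f=I_{M,L}-I_{M',L'}$. Fix $p$ and $\omega$. We claim that if $f_{\omega\eta}=0$ for some $\eta$ of level $v_p(N_*)$, then $f_{\omega\eta'}=0$ for all admissible $\eta'$ of higher level.

For $p\nmid b$, this follows from $p$-integrality. If $p\mid b$ and either $p=2$ or $l_2>0$, then $f$ is $p$-analytic of level $v_p(N_*)$, and the claim follows again.

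In the remaining case we subtract the formulas of Proposition 13 and get
$$\sum_{i\in R}F_i(\eta e^h)\,e^{-ip^{l-2}h}=0.$$
We must show that $F_0=0$.

Let $l=1$. The element $u=1+T$ is not a $p$th power modulo $p$. Since $\Lambda$ is normal, $u$ is not a $p$th power in its fraction field. So $X^p-u$ is irreducible, and the series $u^{-i/p}$ with $0\le i<p$ are linearly independent over $\Lambda$. Hence all $F_i$ vanish.

Let $l\ge2$. Then $\epsilon=\eta^{p^{l-2}}$ has order $p$, and our relation gives $\sum_{i\in R}\epsilon^iu^{-ip^{l-2}}F_i=0$ in $\Lambda[\epsilon]$. The field $\mathbb Q_p(\omega)$ is unramified, so any $p-1$ distinct powers of $\epsilon$ are linearly independent over it. Since $R$ is a proper subset, all $F_i$ vanish. This proves the claim.

By Galois equivariance, the vanishing of $f_\zeta$ depends only on the order of $\zeta$. Given an admissible order $n$, start from $\gcd(n,N_*)$ and apply the claim to one prime after another. For odd $n$, only odd orders occur. ∎

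## 5 Laplace transform

In this section, we prove Propositions 11 and 13.

### 5.1 Definition of the Laplace transform

For a chain matrix $B$, define a map on $\mathbb Z[t^{\pm1},x_1^{\pm1},\dots,x_\varrho^{\pm1}]$, linear with respect to $t\mapsto\zeta e^h$, by
$$\mathcal L_\zeta(x^m)=\gamma_B(\zeta;m)\,e^{-h\,m\cdot B^{-1}m}.$$
We put
$$(Q_{B,k})_\zeta=\pi_B\,\mathcal L_\zeta\big(P_k(x_1)x_\varrho\big)/D_k.$$

**Lemma 15.** *This quotient has no pole at $h=0$. The same holds for any root of unity $\zeta$ if $\gamma_B(\zeta;\cdot)$ is replaced by any function of period $2r$.*

*Proof.* By periodicity, $\mathcal L_\zeta(x^m(x_1^{2r}-1)^n)$ is a constant times the $n$th difference of $i\mapsto e^{h\phi(i)}$, where $\phi$ is a polynomial of degree at most $2$. The coefficient of $h^a$ in $e^{h\phi}$ has degree at most $2a$, so it is killed if $2a<n$. Hence $\mathcal L_\zeta$ maps $(h,x_1^{2r}-1)^{\delta'}$ into $(h^{\lceil\delta'/2\rceil})$. Now apply Lemma 1(c). ∎

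### 5.2 Proof of Proposition 11

Part (a) is immediate from the definition. For the other parts, fix $p$ and $\omega$. Define a $\Lambda$-linear map by
$$\mathcal L^0(x^m)=\begin{cases}\gamma_B(\omega;m)\,u^{-m\cdot B^{-1}m}&\text{if }m\in B\mathbb Z_p^\varrho,\\0&\text{otherwise,}\end{cases}$$
and let $Y_k=\mathcal L^0(P_k(x_1)x_\varrho)\in\Lambda$. Whenever (3) applies, $\mathcal L_{\omega\eta}$ is the expansion of $\mathcal L^0$ at $u=\eta e^h$. Up to a unit of $\Lambda$, $D_k$ is a product of polynomials $\Phi_{p^i}(u)$.

**Part (b).** By Lemma 15, $Y_k$ vanishes at every admissible $\eta$ to at least the same order as $D_k$. For $p=2$ and $\eta=-1$, the same follows from the second assertion of that lemma, applied to the weight $\gamma_B(\omega;m)(-1)^{m\cdot B^{-1}m}$. Weierstrass division gives $Y_k/D_k\in\Lambda$.

**Part (c).** Put $j_0=l$ for odd $p$ and $j_0=l+1$ for $p=2$. By Lemma 15, all factors of $D_k$ of stable level cancel in $Y_k/D_k$. The remaining ones have level less than $j$ and at most $j_0$. So $Y_k/D_k\in\mathcal A_j$, and (6) applies with $s'=s_{j_0}$.

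Write $w=w_{s_{j_0}}$ and $r=r_{j_0}$. Since $s_jr_j=s_{j_0}r$, it is enough to show that
$$w(Y_k/D_k)\ge-lk/r-O(\log k).\tag{9}$$

Let $\theta=j_0+\beta-l$. Thus $\theta=\frac{p+1}{p-1}$ for odd $p$ and $\theta=2$ for $p=2$. By Lemma 1 and (7),
$$w(D_k)=(l+\theta)k/r+O(\log k).\tag{10}$$

Since $v_p(2r)=l$, adding $2r$ to $m_1$ changes neither $\gamma_B(\omega;m)$ nor the class of $m$ modulo $B\mathbb Z_p^\varrho$. If $m\in B\mathbb Z_p^\varrho$, adding $2ri$ to $m_1$ changes $-m\cdot B^{-1}m$ by $p^l\phi(i)$, where $\phi\in\mathbb Z_p[i]$ has degree at most $2$. Writing $\Delta$ for the difference operator in $i$, we get
$$\mathcal L^0\big(x^m(x_1^{2r}-1)^n\big)=\mathcal L^0(x^m)\sum_{a\ge n/2}(u^{p^l}-1)^a\,\Delta^n\binom{\phi}{a}(0).\tag{11}$$
The polynomial $a!\binom\phi a$ has coefficients in $\mathbb Z_p$, so its $n$th difference is divisible by $n!$. Moreover,
$$v(a!)\le\frac a{p-1},\qquad v(n!)\ge\frac n{p-1}-O(\log n),\qquad w(u^{p^l}-1)=\begin{cases}\frac p{p-1}&\text{if }p\text{ is odd},\\1&\text{if }p=2.\end{cases}$$
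In both cases, (11) has valuation at least $\theta n/2-O(\log n)$.

Further, $w(\Phi_r(q))\ge1\ge\theta/2$. By Lemma 1(a),
$$w(Y_k)\ge\frac\theta2\Big\lfloor\frac{2k+1}r\Big\rfloor-O(\log k)=\frac{\theta k}r-O(\log k).$$
Subtracting (10) gives (9). ∎

### 5.3 Proof of Proposition 13

Let $M$ be diagonal, and let $B=B_1$ be the only block whose determinant is divisible by $p$. Let $R$ be the set of residues of $p^l\,z\cdot B^{-1}z$ modulo $p$, for $z\in\mathbb Z^\varrho$. It consists of $0$ and one square class, determined by the linking pairing.

Let $\eta$ have level $l-1$. By Lemma 6, $\gamma_B(\eta;m)$ vanishes unless $m=Bw+p^{l-1}z$, and then it equals $\eta^{-w\cdot Bw}$. For such $m$, let $i(m)\in R$ be the residue of $p^lz\cdot B^{-1}z$. It depends only on the class of $m$ in $\mathbb Z_p^\varrho/B\mathbb Z_p^\varrho\cong\mathbb Z/p^l$, and it vanishes exactly when this class does. The number
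$$E(m)=m\cdot B^{-1}m-p^{l-2}i(m)$$
lies in $w\cdot Bw+p^{l-1}\mathbb Z_p$.

Put $\mathcal L^i(x^m)=\gamma_B(\omega;m)u^{-E(m)}$ if $m$ has the above form and $i(m)=i$, and put $\mathcal L^i(x^m)=0$ otherwise. For $i=0$ this is the map of Section 5.2. With $u=\eta e^h$ we obtain
$$\mathcal L_{\omega\eta}=\sum_{i\in R}e^{-ip^{l-2}h}\,\mathcal L^i.$$
In view of (8), we set
$$F_i=\nu\,\pi_B\sum_{\mathbf k}\frac{\{1\}c(\mathbf k)}{D_{k_1}}\,\mathcal L^i\big(P_{k_1}(x_1)x_\varrho\big)\prod_{a\ge2}Q_{B_a,k_a}.$$
By Lemma 3 and Proposition 11(b), all factors lie in $\Lambda$. If this sum converges in $\Lambda$, both formulas of the proposition follow from the continuity of Taylor coefficients.

For bounded $k_1$, the first factor tends to $0$ by Theorem 4. It remains to show that $\mathcal L^i(P_k(x_1)x_\varrho)\to0$ as $k\to\infty$.

Fix $a$. Modulo $\mathfrak m^a$, the value $\mathcal L^i(x^m)$ has period $2r_0p^n$ in $m_1$ for some $n$. In the ring
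$$(\Lambda/\mathfrak m^a)[x_1]/(x_1^{2r_0p^n}-1),$$
the ideal $(\Phi_{r_0}(q),x_1^{2r_0}-1)$ is nilpotent. By Lemma 1(a), $P_k$ vanishes in this ring for large $k$. ∎

## 6 Unified invariant of lens spaces

In this section, we prove Lemma 14 and construct the examples of Theorem 9(c).

### 6.1 Proof of Lemma 14

Let $B=(2^k)$ and let $j$ be the level of $\zeta_2$. For $j\ge k+2$, the number $\gamma_B(\zeta_2;m)$ is given by (3). For smaller $j$ it is $0$ or $1$, and it is $1$ exactly when
$$2m\equiv0\pmod{2^j}\quad(\text{if }j\le k),\qquad2m\equiv2^k\pmod{2^{k+1}}\quad(\text{if }j=k+1).$$
Take $d=2^{k-1}+1$ if $j=k+1$, and $d=1$ otherwise. Then $\gamma_B(\zeta_2;d-1)=1$.

The Hopf link has colored Jones polynomial $[nd]$. So the computation of (4) shows that
$$(U_k)_\zeta=\nu\,\pi_B\,\mathcal L_\zeta(x^{d+1}-x^{d-1})/\{1\}$$
has the required values, where $\nu$ is a correction factor for $L(2^k,1)$.

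Let $p$ be odd, and write $\omega=\zeta_2\omega'$ with $\omega'$ of odd order. By (3), $U_k$ is interpolated by a unit of $\Lambda$ times
$$\frac{1-\chi z}{1-q^{-1}},\qquad\chi=\gamma_B(\zeta_2;d+1),\quad z=(\omega'u)^{-4d/2^k}.$$
Note that $z$ has odd order modulo $\mathfrak m$.

If $j\ge3$, then $q$ has even order modulo $\mathfrak m$, so the denominator is a unit. Further, $\chi=0$ for $k\ge2$ and $\chi=\zeta_2^{-2}\ne1$ for $k=1$. So the numerator is a unit too.

If $j\le2$, then $\chi=1$ and $q^{-1}=z^{2^k/d}$ with $d\in\{1,2\}$. The reciprocal of the fraction is then a product of units $1+z^{2^i}$.

Finally, let $j\ge k+2$. Then $U_k^{-1}=t^{2^k-3}\{1\}$ for $k\ge2$, and $U_1^{-1}=t+t^{-1}$. ∎

### 6.2 Proof of Theorem 9(c)

Let $L_{d_1,d_2}\subset L(b,1)$ consist of two parallel meridians of the surgery unknot, with framing $0$ and colors $d_1,d_2$. Its quantum invariant is a multiple of $\operatorname{Av}_n\zeta^{bn^2}[nd_1][nd_2]$. Hence it has the form
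$$\tau(d_1,d_2)=C(\zeta)\big(G_b(\zeta;d_1+d_2)-G_b(\zeta;d_1-d_2)\big),$$
where $C(\zeta)\ne0$ does not depend on the colors. Put
$$d=1+\frac{2b}p,\qquad a=\frac{(d^2-1)^2}b=16\,\frac b{p^2}\Big(1+\frac bp\Big)^2.$$
Then $d$ is odd, $8\mid a$, $v_p(d^2-1)=l-1$ and $v_p(a)=l-2$.

Since $d^2+1\equiv2d\pmod b$, completing the square gives $G_b(\zeta;d^2+1)=\zeta^{-a}G_b(\zeta;2d)$. For primes $\ell\ne p$, Lemma 6(a) gives $G_b(\zeta_\ell;d^2-1)=\zeta_\ell^{-a}G_b(\zeta_\ell)$.

Assume that $\zeta_p$ has level at most $l-1$. Then $G_b(\zeta_p;d^2-1)=G_b(\zeta_p)=1$, and therefore
$$\tau(d^2,1)-\zeta^{-a}\tau(d,d)=C(\zeta)\,\zeta^{-a}\,(1-\zeta_p^a)\,G_b(\zeta).$$
This is zero at levels $\le l-2$. It is nonzero at level $l-1$ if $\zeta$ has odd order.

Now add a split unknot of color $3$ to both links, with framing $0$ for $L_{d^2,1}$ and framing $-a/8$ for $L_{d,d}$. This multiplies the two invariants by $[3]$ and $\zeta^{-a}[3]$, respectively.

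The new links have equal invariants at all orders not divisible by $p^{l-1}$. As in Corollary 10, their Taylor series at these orders agree. Their $SO(3)$ invariants differ at every odd order $r>3$ with $v_p(r)=l-1$. ∎

## Appendix. Proof of Theorem 4

We bound the growth of the Taylor coefficients of $J=J_{K\sqcup L}$ in the colors. Then we recover $c(\mathbf k)$ from $J$ by finite differences.

### A.1 The state sum

Present $K\sqcup L$ as a closed braid with blackboard framing. A component $\alpha$ carries the module of highest weight $\lambda_\alpha$, which is its color minus $1$. We use the bases and the $R$-matrix of [Bu, Section 1.2].

A *state* labels each edge of the diagram by the index of a basis vector. At a crossing, the upper strand (of weight $\lambda$) changes its label from $i$ to $i+a$. The lower strand (of weight $\mu$) changes its label from $j$ to $j-a$. Here $a\ge0$. The matrix entries at a positive and at a negative crossing are, respectively,
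$$(-1)^a\,t^{\lambda\mu}\,t^{-2(\lambda(j-a)+\mu i)}\,q^{(i+a)(j-a)-a\mu}\,W,\qquad q^{-\binom a2}\,t^{-\lambda\mu}\,t^{2(\lambda j+\mu(i+a))}\,q^{-ij-a\mu}\,W,$$
where
$$W=t^{-2a(i-j+1)}\,\frac{(q^{i+1};q)_a\,(q^{\mu-j+1};q)_a}{(q;q)_a}.$$
Each closing arc contributes $t^{\pm2(\lambda-2i)}$.

We first remove the half-integer powers of $q$. We have
$$a(i-j+1)=\tbinom{i+a}2+\tbinom{j-a}2-\tbinom i2-\tbinom j2-a(a-1).$$
The binomial coefficients cancel in the sum over all crossings. So the product of the factors $t^{-2a(i-j+1)}$ equals the product of the $q^{\binom a2}$.

In the third factor of either entry, the weight of each strand is multiplied by the label of the edge that meets it from the left. The labels form a 1-cycle in the plane, and its intersection number with the left push-off of a component is even. So the product of these factors is a power of $q$ whose exponent is an integral bilinear form in the weights and the cycle.

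Let $\epsilon_c$ be the sign of the crossing $c$. We obtain
$$J=t^{E_0}\sum_{\text{states}}q^{E}\prod_c\frac{(q^{i_c+1};q)_{a_c}\,(q^{\mu_c-j_c+1};q)_{a_c}}{(q^{-\epsilon_c};q^{-\epsilon_c})_{a_c}}.\tag{12}$$
Here $E$ is a polynomial of degree at most $2$ with integer coefficients on the lattice of weights and cycles. The exponent $E_0$ depends only on the weights. It is affine in the weights of $K$, because $K$ has zero linking matrix.

Choose a base edge on each component $\alpha$, call its label $m_\alpha$, and put $m'_\alpha=\lambda_\alpha-m_\alpha$. A cycle is given by the $m_\alpha$ and the $a_c$, subject to the *closing conditions* that the total change of label along each component is zero.

These conditions define a direct summand of the lattice of all $\mathbf a=(a_c)$. Using a projection onto it, we extend $E$ to an integer polynomial in $(m,m',\mathbf a)$. At $\mathbf a=0$, the quadratic part of $E_0+4E$ is the linking form evaluated at $(m'_\alpha-m_\alpha)_\alpha$. Hence $E$ has no term that is quadratic in the variables $m_\alpha,m'_\alpha$ of $K$.

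We may sum over all $a_c\ge0$ satisfying the closing conditions, provided that $0\le m_\alpha\le\lambda_\alpha$. Indeed, a label that leaves $[0,\lambda_\alpha]$ can return only through a vanishing factor in (12).

### A.2 Growth in the colors

**Proposition A.1.** *For $t=\zeta e^h$, the coefficient of $h^j$ in $J(\mathbf n)$ is $O\big((\max n_i)^{3j/2+g}\big)$.*

*Proof.* Write $q=\xi e^\hbar$ with $\hbar=4h$. Let $\mathbf m$ denote the variables $m_\alpha,m'_\alpha$ of $K$.

Fix all labels on $L$. This fixes $a_c$ at every crossing involving $L$. Fix also the residues modulo $r$ of $\mathbf m$ and of the remaining $a_c$, and put $A_c=\lfloor a_c/r\rfloor$ for those crossings. There are finitely many such choices.

Assign weight $-3$ to $\hbar$, weight $2$ to each variable of $\mathbf m$, and weight $1$ to each $A_c$. Let $\mathcal G$ be the ring of power series in $\hbar$ over $\mathbb C[\mathbf A][[\mathbf m^{-1}]][\mathbf m]$ in which every monomial has weight at most $0$.

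The number $\xi^E$ is now constant, and $E$ has weight at most $3$. So $q^E\in\mathcal G$. Every factor $1-q^y$ with $y$ affine in $(\mathbf m,\mathbf a)$ lies in $\mathcal G$. This covers the crossings involving $L$, where the symbol belonging to the strand of $L$, divided by the denominator, is a fixed Laurent polynomial.

At the other crossings, the numerator consists of two symbols $(q^y;q)_{a_c}$. Here $y$ is one variable $m$ of $\mathbf m$ plus an affine function of $\mathbf A$. Let $y_0$ be the multiple of $r$ in $[y,y+r)$; the difference $y_0-y$ is constant. Group the factors into blocks of length $r$ and use $(\xi;\xi)_{r-1}=r$. This gives
$$(q^y;q)_{rA}=(-r\hbar)^A\prod_{i=0}^{A-1}(y_0+ri)\cdot\exp\Big(\sum_{j\ge1}\hbar^j\sum_{i=0}^{A-1}\psi_j(y+ri)\Big),$$
where $\psi_j$ is a polynomial of degree at most $j$.

The inner sum is a polynomial in $y$ and $A$ of degree at most $j+1$, divisible by $A$. Its weight is at most $2j+1\le3j$, so the exponential lies in $\mathcal G$. The product equals $m^A\sum_sm^{-s}\chi_s(\mathbf A)$, where the elementary symmetric function $\chi_s$ is a polynomial of degree at most $2s$ in $\mathbf A$. Therefore
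$$(q^y;q)_{a_c}\in(-r\hbar m)^{A_c}\,\mathcal G.$$
In the same way, the denominator is $(\epsilon_cr^2\hbar)^{A_c}A_c!$ times a unit of $\mathcal G$.

To impose the closing conditions, we insert a factor $(z_\alpha/z_{\alpha'})^{a_c}$ at each crossing of $\alpha$ over $\alpha'$, and take the constant term in $z$ at the end. Up to a fixed monomial in $z$, the summand of (12) becomes
$$\Gamma\prod_c\frac{X_c^{A_c}}{A_c!},\qquad\Gamma\in\mathcal G,\qquad X_c=\epsilon_c\,\hbar\,m_\alpha m'_{\alpha'}\,(z_\alpha/z_{\alpha'})^r.$$
For components $\alpha,\alpha'$ of $K$, the signs of the crossings of $\alpha$ over $\alpha'$ add up to an entry of the linking matrix of $K$. Hence $\sum_cX_c=0$.

For any polynomial $\chi$, we have
$$\sum_{\mathbf A\ge0}\chi(\mathbf A)\prod_c\frac{X_c^{A_c}}{A_c!}=\chi^*(\mathbf X)\,e^{\sum X_c}=\chi^*(\mathbf X),$$
where $\chi^*$ is a polynomial with $\deg\chi^*\le\deg\chi$. Each $X_c$ has weight $1$, the same as $A_c$. So after summation over $\mathbf A$, all monomials still have weight at most $0$.

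Only finitely many $\mathbf A$ contribute to the coefficient of $\hbar^j$, and each contributes a polynomial in $\mathbf m$. By the weight bound, their sum has degree at most $3j/2$. It remains to sum over the $\prod n_\alpha$ values of the base labels and to multiply by $t^{E_0}$. Since $E_0$ is affine in $\mathbf n$, this gives the claim. ∎

### A.3 Recovering the coefficients

Theorem 2 and Lemma 1(b) give $\operatorname{val}_\zeta c(\mathbf k)\ge\lfloor\max k_i/r\rfloor$. So it suffices to prove
$$\operatorname{val}_\zeta c(\mathbf k)\ge\frac{S-2g}3,\qquad S=\sum_i\lfloor k_i/r\rfloor.\tag{13}$$

Extend $J$ to $\mathbb Z^g$ by (1). Let $Z$ be the shift $n\mapsto n+1$, and put
$$\Pi_k=\prod_{i=0}^{k-1}\big(Z+Z^{-1}-\langle2i+1+\varepsilon\rangle\big).$$
The function $f_a$ is a linear combination of the functions $n\mapsto\{n(2i+1+\varepsilon)\}$ with $0\le i\le a$. So $\Pi_kf_a=0$ for $a<k$. Since $f_a$ vanishes on $[-a,a]$, the value $(\Pi_kf_a)(1)$ is $0$ for $a>k$ and $\{k\}!$ for $a=k$. Thus
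$$c(\mathbf k)\prod_i\{k_i\}!=\big((\Pi_{k_1}\otimes\dots\otimes\Pi_{k_g})J\big)(1,\dots,1).\tag{14}$$

Put $\varsigma_i=\zeta^{2r(1+\varepsilon_i)}=\pm1$ and $\Delta_i=Z_i^r-\varsigma_i$. Modulo $h$, any $r$ consecutive factors of $\Pi_{k_i}$ multiply to $Z_i^{-r}\Delta_i^2$. So the operator in (14) lies in the ideal $(h,\Delta_1,\dots,\Delta_g)^{2S}$.

Only finitely many terms of (1) contribute to the coefficient of $h^j$. Hence, on each coset $\mathbf n=\mathbf n^0+r\mathbf y$, this coefficient is $\prod_i\varsigma_i^{y_i}$ times a polynomial in $\mathbf y$. By Proposition A.1, the polynomial has degree at most $3j/2+g$.

It follows that a product of $d$ operators $\Delta_i$ maps $J$ to a function which vanishes to order at least $\frac23(d-g)$. So the right hand side of (14) vanishes to order at least
$$\min_{0\le d\le2S}\Big(2S-d+\tfrac23(d-g)\Big)=\frac{4S-2g}3.$$
Since $\operatorname{val}_\zeta\prod_i\{k_i\}!=S$, this proves (13). ∎
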